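\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{A short proof of the secret-message capacity\\ of a line network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

Papadopoulos, Czap and Fragouli characterized the secret-message capacity of a line of erasure channels with public state feedback and limited private randomness, when one channel or every channel is wiretapped. We give a short, self-contained proof of both characterizations and of their outer bound for any number of wiretapped channels. The converse uses one entropy sum per channel and three inequalities between these sums. Achievability follows from one rank count, which serves both cases and works for every packet alphabet.

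\section{Introduction}

A source sends a message across $N$ consecutive erasure channels. Every reception is acknowledged in public, each node has a prescribed supply of private randomness, and an eavesdropper, Eve, listens to $V$ of the channels without revealing which. The main result of \cite{PCF14} expresses the secret-message capacity for $V=1$ and $V=N$ as the value of a linear program (LP). Our contribution is a simpler proof of this result, for all $N$, all randomness rates and strong secrecy.

The single channel was solved in \cite{CPFD11,CPFD14}, and other small networks in \cite{CPDF13,CPFD16}. The follow-up \cite{PCF15} recovers the rate for $V=1$ without relay randomness from a more general scheme, but takes the converse from \cite{PCF14}. We know of no other proof of that converse. It keeps separate accounts of the key created, the key spent and the randomness forwarded, and it uses four lemmas and five further derivations. For the secrecy of its keys, \cite{PCF14} relies on two lemmas of \cite{CPDF13}.

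Our converse does not separate the message from the randomness. Let $t_j$ be the rate at which channel $j$ tells its receiver and Eve, taken together, something new. At most a fixed fraction $p_j$ of this escapes Eve. What escapes her must include the message, and, apart from private randomness, it is all that the next channel can draw on. A bound on $t_j$ from the available time completes the argument, and the LP variables turn out to be affine functions of $t_j$ and the message rate. A channel that is not wiretapped needs no separate treatment, since it is a channel on which Eve's erasure probability is $1$.

This argument also removes a difficulty. Appendix B of \cite{PCF14} conditions on Eve's entire record from the upstream channels, and takes the states of channel $j$ to be independent of that record. This independence can fail, because the upstream nodes hear the feedback of channel $j$ and may react to it. We advance all channels together, one slot at a time, and use only that new erasures are independent of the past.

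Several ingredients are borrowed. The single-slot identities and the estimate behind our time constraint are of the kind used in \cite{CPFD11,PCF14}. Cai and Hayashi \cite{CH17} obtained bounds with a similar loss factor per hop for noiseless layered networks without feedback. Our scheme keeps the two phases of \cite{CPFD11}, where the key need only cover the packets that Eve overhears. It also keeps the mixture of expanded and retransmitted random packets from \cite{CPDF13,PCF14}. What we shorten is the analysis: one random linear map extracts the key, stretches it to a pad and produces the randomness to be forwarded. Random hashing and rank conditions are standard tools for secrecy \cite{BBCM95,OW84}. The proofs assume only basic properties of entropy, Fano's inequality and the Chernoff bound.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the theorems. Section~\ref{sec:hop} analyzes one hop, and Sections~\ref{sec:one} and~\ref{sec:all} deduce achievability for $V=1$ and $V=N$. The converse is in the two appendices.

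\section{System model and Notation}\label{sec:model}

The nodes are $0,\dots,N$, and channel $j\in\cN=\{1,\dots,N\}$ leads from node $j-1$ to node $j$. We identify the packet alphabet $\FF_q^L$ with the field $\FF=\FF_{q^L}$ and measure entropy in packets. In slot $i$, channel $j$ has input $X_{ji}\in\FF$. Node $j$ observes $Y_{ji}$, which is an erasure with probability $\delta_j$ and equals $X_{ji}$ otherwise. Eve's output $Z_{ji}$ is defined likewise, with erasure probability $\delta_{jE}$. The public state $S_{ji}$ tells whether $Y_{ji}$ is an erasure. A superscript $i$ collects slots $1,\dots,i$, and an omitted channel index collects all channels.

As the LPs require, $\delta_j<1$ and $\delta_{jE}>0$. We write
\[
c_j=1-\delta_j,\qquad s_j=1-\delta_j\delta_{jE},\qquad p_j=\frac{c_j\delta_{jE}}{s_j}.
\]
A transmission reaches node $j$ with probability $c_j$, reaches node $j$ or Eve with probability $s_j$, and reaches node $j$ alone with probability $p_js_j$.

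Node $j<N$ has a private source $U_j$ of rate $D_j\in[0,\infty]$. As in the schemes of \cite{PCF14}, this means $nD_j+o(n)$ independent uniform packets for $n$ slots, or an unlimited supply if $D_j=\infty$. The converse allows any distribution with $H(U_j)\le nD_j+o(n)$. The message $W$, the private sources and all erasure events are mutually independent.

\begin{defn}
A rate $m$ is achievable if there are codes of length $n=1,2,\dots$, with $W$ uniform, $H(W)=nm+o(n)$ and
\begin{equation}\label{eq:enc}
X_{1i}=f_{1i}(W,U_0,S^{i-1}),\qquad
X_{ji}=f_{ji}(Y_{j-1}^{i-1},U_{j-1},S^{i-1})\quad(j>1),
\end{equation}
such that $W$ can be decoded from $Y_N^n$ with vanishing error probability, and $I(W;Z^n_{\cN_E}S^n)\to0$ for every $\cN_E\subseteq\cN$ of size $V$. The capacity $C_{SM}$ is the supremum of these rates.
\end{defn}

Following \cite{PCF14}, we speak of the One-Eve network if $V=1$, the All-Eves network if $V=N$, and the V-Eves network in general.

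\section{Main Results}\label{sec:results}

The three theorems below are those of \cite{PCF14}. All LP variables are nonnegative, and we abbreviate
\[
r_j=d_{j-1}+D_{j-1},\qquad\text{where } d_0=0.
\]
The statements in \cite{PCF14} for relays without randomness are the case $D_0=\infty$, $D_1=\dots=D_{N-1}=0$.

\subsection{One-Eve Line Network}

\begin{thm}\label{thm:one}
For $V=1$, $C_{SM}$ is the largest $m$ for which there are $k_j,d_j$ satisfying, for all $j\in\cN$,
\begin{gather}
(1-p_j)m\le k_j,\label{eq:sec1}\\
\frac{k_j}{c_j\delta_{jE}}+\frac{m}{c_j}\le1,\qquad k_j\le p_jr_j,\label{eq:key}\\
d_j+m\le c_j,\qquad d_j\le r_j.\label{eq:fwd}
\end{gather}
\end{thm}

\subsection{All-Eves Line Network}

\begin{thm}\label{thm:all}
For $V=N$, $C_{SM}$ is the largest $m$ for which there are $k_j,d_j$ satisfying, for all $j\in\cN$, the constraints \eqref{eq:key} and
\begin{equation}\label{eq:secN}
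(1-p_j)m\le k_j-d_j.
\end{equation}
\end{thm}

The condition $d_j\ge0$ is implicit in the All-Eves program of \cite{PCF14} and explicit in the outer bound there. Without it, \eqref{eq:secN} would be void on the last hop.

\subsection{Outer bound for the V-Eves network}

\begin{thm}\label{thm:outer}
Let $m$ be achievable in the V-Eves network. For every $\cN_E\subseteq\cN$ of size $V$ there are $k_j,d_j$, depending on $\cN_E$, that satisfy \eqref{eq:key} and \eqref{eq:secN} for $j\in\cN_E$, and \eqref{eq:fwd} for $j\notin\cN_E$.
\end{thm}

\section{A single channel as the building block}\label{sec:hop}

In this section we drop the channel index. The \emph{pattern} is the list of the erasures suffered by the receiver and by Eve. To send a packet by \emph{ARQ} is to repeat it until it is acknowledged. Eve misses such a packet with probability $\sum_{i\ge0}(\delta\delta_E)^ic\delta_E=p$.

We use two facts about matrices over $\FF$. A matrix with linearly independent rows maps a uniform vector to a uniform vector. A uniformly random $u\times v$ matrix has dependent rows with probability at most $|\FF|^{u-v}$, since each nontrivial combination of its rows vanishes with probability $|\FF|^{-v}$.

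\begin{lem}\label{lem:hop}
Let $m,k,d,r\ge0$ be finite and satisfy \eqref{eq:sec1}--\eqref{eq:fwd}, and let $0<\lambda<1$. Suppose the sender holds independent uniform vectors $W$, of at most $\lambda^2mn$ packets, and $R$, of at least $rn-o(n)$ packets. There are an $n$-slot protocol and a set of \emph{good} patterns, of probability $1-e^{-\Omega(n)}$, such that given any good pattern:
\begin{itemize}
\item[(a)] the receiver obtains $W$ and a vector $R'$ of $\lfloor\lambda^2dn\rfloor$ packets, and $(W,R')$ is uniform;
\item[(b)] $W$ is independent of $Z^n$;
\item[(c)] if \eqref{eq:secN} also holds, then $(W,R')$ is independent of $Z^n$.
\end{itemize}
\end{lem}

\begin{IEEEproof}
\emph{Parameters.} Put $\tau=1-m/c$. The hypotheses give $k\le p\min\{r,s\tau\}$ and $d\le\min\{r,c\tau\}$. Move a point $(a,b)$ along the segments from $(0,0)$ to $(0,c\tau)$ to $(\tau,0)$, and stop when $sa+b=\min\{r,s\tau\}$. On the first segment $ca+b=sa+b$, and on the second $ca+b=c\tau$. In either case
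\begin{equation}\label{eq:ab}
k/p\le sa+b\le r,\qquad d\le ca+b\le c-m.
\end{equation}

\emph{Protocol.} Let $G,M,M'$ be public matrices, chosen below.
\begin{enumerate}
\item The sender forms a vector $P=GR$ of $\lfloor\lambda an\rfloor+\lfloor\lambda bn\rfloor$ packets. It sends the first $\lfloor\lambda an\rfloor$ once each and the others by ARQ. Both ends now know $\tilde P$, which is $P$ with the unacknowledged entries set to zero.
\item The sender sends $Q=W+M\tilde P$ by ARQ. The receiver subtracts $M\tilde P$ to get $W$, and sets $R'=M'\tilde P$.
\end{enumerate}
Unused slots carry zeros. If time runs out, the receiver outputs zeros.

\emph{Good patterns.} Let $\cJ\supseteq\cB\supseteq\cK$ index the entries of $P$ heard by the receiver or Eve, by the receiver, and by the receiver alone. Let $\cI$ index the entries of $Q$ heard by Eve. These sets depend only on the pattern. An entry of $P$ lies in $\cJ,\cB,\cK$ with probabilities $s,c,ps$ if it is sent once, and $1,1,p$ if it is sent by ARQ.

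If the protocol is allowed to run to completion, different packets fare independently, and the expected duration is at most $\lambda(a+(b+m)/c)n\le\lambda n$. Fix a small $\eta>0$. By \eqref{eq:ab} and the Chernoff bound, with probability $1-e^{-\Omega(n)}$ the protocol ends in time and
\[
|\cJ|\le(\lambda r+\eta)n,\quad
|\cB|\ge(\lambda d-\eta)n,\quad
|\cK|\ge(\lambda k-\eta)n,\quad
|\cI|\le(\lambda^2(1-p)m+\eta)n.
\]
Consider the following submatrices, where the subscripts select rows and columns and a dot selects all of them:
\begin{equation}\label{eq:mats}
G_{\cJ,\bullet},\qquad M'_{\bullet,\cB},\qquad M_{\cI,\cK},\qquad
\text{and, if \eqref{eq:secN} holds,}\quad
\begin{pmatrix}M_{\cI,\cK}\\ M'_{\bullet,\cK}\end{pmatrix}.
\end{equation}
Up to $2\eta n+o(n)$, their columns outnumber their rows by at least $\lambda(1-\lambda)n$ times $r$, $d$, $k$ and $k$, respectively. Here the last two bounds use \eqref{eq:sec1} and \eqref{eq:secN}. If one of these four rates is zero, the corresponding matrix almost surely has no rows. Otherwise its excess of columns is $\Omega(n)$, as $\eta$ is small.

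Call a pattern good if the protocol ends in time and each matrix in \eqref{eq:mats} has independent rows. For independent, uniformly random $G,M,M'$, the pattern is therefore good with probability $1-e^{-\Omega(n)}$. By averaging, we can fix matrices for which this remains true.

\emph{Secrecy.} Fix a good pattern. By the first matrix in \eqref{eq:mats}, $(W,P_\cJ)$ is uniform. Since $R'=M'_{\bullet,\cB}P_\cB$, the second matrix gives (a). Eve's record $Z^n$ is a function of $P_{\cJ\setminus\cK}$ and $Q_\cI$. Given $W$ and $P_{\cJ\setminus\cK}$, the vector $P_\cK$ is still uniform, and
\[
Q_\cI=M_{\cI,\cK}P_\cK+\text{constant},\qquad
R'=M'_{\bullet,\cK}P_\cK+\text{constant}.
\]
So the third matrix makes $(W,P_{\cJ\setminus\cK},Q_\cI)$ uniform, which gives (b). The fourth makes $(W,R',P_{\cJ\setminus\cK},Q_\cI)$ uniform, which gives (c).
\end{IEEEproof}

Encoding and decoding are matrix--vector products, so they take polynomial time. By Markov's inequality, all but an exponentially small fraction of the choices of $G,M,M'$ are suitable.

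\section{One-Eve line network}\label{sec:one}

\begin{IEEEproof}[Achievability in Theorem~\ref{thm:one}]
Take a solution of \eqref{eq:sec1}--\eqref{eq:fwd}. Since $k_j\le p_j$ and $d_j\le1$, we may replace any infinite $D_j$ by $1$. Fix $0<\lambda<1$, and let $W$ consist of $\lfloor\lambda^{2N}mn\rfloor$ packets. For $j=1,\dots,N$ in turn, apply Lemma~\ref{lem:hop} on channel $j$ with the parameters $\lambda^{2(j-1)}(m,k_j,d_j,r_j)$, which still satisfy the constraints. The input $R_j$ consists of the previous output $R'_{j-1}$ (empty for $j=1$) and $nD_{j-1}-o(n)$ fresh private packets. It has at least $\lambda^{2(j-1)}r_jn-o(n)$ packets, as required.

Condition on good patterns on all channels. By (a) and induction, every node obtains $W$ and every pair $(W,R_j)$ is uniform. By (b), $W$ is independent of Eve's record on any one channel.

To keep all channels busy, we send $\ell$ independent messages $\mathbf W=(W_1,\dots,W_\ell)$ in $\ell+N-1$ blocks of $n$ slots. Each message has its own share of the private packets, and $W_u$ crosses channel $j$ in block $u+j-1$. Let $\Pi$ list all erasures, and let $\mathbf Z$ and $\mathbf S$ be all of Eve's outputs and all states. Given a value of $\Pi$ whose $\ell N$ patterns are good, the $\ell$ runs are independent, so $\mathbf W$ is decoded and is independent of $\mathbf Z$. The other values of $\Pi$ have total probability $e^{-\Omega(n)}$. As $\Pi$ determines $\mathbf S$ and is independent of $\mathbf W$,
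\begin{equation}\label{eq:leak}
I(\mathbf W;\mathbf Z\mathbf S)\le I(\mathbf W;\mathbf Z\mid\Pi)\le e^{-\Omega(n)}H(\mathbf W)\to0.
\end{equation}
Code lengths not divisible by $\ell+N-1$ are handled by idle slots. Thus $\lambda^{2N}m\ell/(\ell+N-1)$ is achievable. Let $\ell\to\infty$ and $\lambda\to1$.
\end{IEEEproof}

\section{All-Eves line network}\label{sec:all}

\begin{IEEEproof}[Achievability in Theorem~\ref{thm:all}]
A solution of \eqref{eq:key} and \eqref{eq:secN} also satisfies \eqref{eq:sec1}, and it satisfies \eqref{eq:fwd} because $d_j\le k_j\le\min\{c_j-m,r_j\}$. We can therefore use the code of Section~\ref{sec:one}, and now (c) applies on every hop.

Consider one message, condition on good patterns, and write $Z_j$ for Eve's record on channel $j$. We show by induction that $(W,R'_j),Z_1,\dots,Z_j$ are mutually independent. This is trivial for $j=0$. If it holds for $j-1$, then $(W,R_j),Z_1,\dots,Z_{j-1}$ are mutually independent, since the added private packets are fresh. Both $(W,R'_j)$ and $Z_j$ are functions of $(W,R_j)$, and by (c) they are independent of each other. This completes the induction.

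Hence $W$ is independent of $(Z_1,\dots,Z_N)$, and the argument leading to \eqref{eq:leak} applies unchanged.
\end{IEEEproof}

\section*{Appendix A\\ Three entropy inequalities}

Fix codes achieving rate $m$ and a wiretapped set $\cN_E$. For $j\notin\cN_E$, reset $\delta_{jE}=1$, so that $s_j=c_j$ and $p_j=1$. This does not affect the legitimate nodes, and Eve's view after slot $i$ is now simply $E^i=(Z^i,S^i)$. For every $j$,
\begin{equation}\label{eq:fano}
H(W\mid E^n)=nm+o(n),\qquad H(W\mid Y_j^nS^n)=o(n).
\end{equation}
The first statement is secrecy. The second follows from Fano's inequality: $Y_N^n$ is a function of $(Y_j^n,S^n)$ and the sources $U_j,\dots,U_{N-1}$, and these sources are independent of $(W,Y_j^n,S^n)$.

Let $F_j^i=(Y_j^i,E^i)$ be the joint view of node $j$ and Eve, and define
\[
h_{ji}=H(X_{ji}\mid F_j^{i-1}),\qquad
t_j=\frac{s_j}{n}\sum_{i=1}^nh_{ji}\in[0,1].
\]

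\begin{lem}\label{lem:conv}
With the convention $p_0t_0=m$, the following hold for all $j\in\cN$, up to terms $o(1)$:
\begin{align}
m&\le p_jt_j,\label{eq:A}\\
t_j&\le m+s_j(1-m/c_j),\label{eq:B}\\
t_j&\le p_{j-1}t_{j-1}+D_{j-1}.\label{eq:C}
\end{align}
\end{lem}

\begin{IEEEproof}
The message, the private sources and the erasures before slot $i$ determine $X_{ji}$ and $F_j^{i-1}$. Let $A$ be any variable that they determine. The erasures in slot $i$ are independent of $(A,W,X_{ji},F_j^{i-1})$, so averaging over these erasures gives
\begin{align}
H(A\mid F_j^{i-1})-H(A\mid F_j^i)
&\ge I(A;Y_{ji}Z_{ji}\mid F_j^{i-1})=s_jI(A;X_{ji}\mid F_j^{i-1}),\label{eq:either}\\
I(W;Y_{ji}S_i\mid Y_j^{i-1}S^{i-1})
&=c_jI(W;X_{ji}\mid Y_j^{i-1}S^{i-1}),\label{eq:bob}\\
H(Y_{ji}\mid Y_j^{i-1}E^i)
&\le H(Y_{ji}\mid F_j^{i-1}S_{ji}Z_{ji})=p_js_jh_{ji}.\label{eq:alone}
\end{align}
The three factors are the probabilities that the packet reaches node $j$ or Eve, node $j$, and node $j$ alone.

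\emph{Proof of \eqref{eq:A}.} By \eqref{eq:fano}, the chain rule and \eqref{eq:alone},
\[
nm-o(n)\le I(W;Y_j^n\mid E^n)\le H(Y_j^n\mid E^n)
\le\sum_iH(Y_{ji}\mid Y_j^{i-1}E^i)\le np_jt_j.
\]

\emph{Proof of \eqref{eq:B}.} Conditioning reduces entropy, and a packet has entropy at most $1$. Hence
\begin{align*}
h_{ji}&\le I(W;X_{ji}\mid F_j^{i-1})+H(X_{ji}\mid WY_j^{i-1}S^{i-1})\\
&\le I(W;X_{ji}\mid F_j^{i-1})+1-I(W;X_{ji}\mid Y_j^{i-1}S^{i-1}).
\end{align*}
Sum over $i$. By \eqref{eq:either} with $A=W$, the first mutual information sums to at most $H(W)/s_j$. By \eqref{eq:bob} and \eqref{eq:fano}, the second sums to $nm/c_j+o(n)$. Multiplying by $s_j/n$ gives \eqref{eq:B}.

\emph{Proof of \eqref{eq:C}.} We may assume that the randomness rate in question is finite. If $A$ and $S^{i-1}$ determine $X_{ji}$, the right side of \eqref{eq:either} is $s_jh_{ji}$. For channel $1$, take $A=(W,U_0)$ and sum over $i$ to get $nt_1\le H(W)+H(U_0)$.

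For channel $j+1$, where $1\le j<N$, consider
\[
\Phi_i=H(U_jY_j^i\mid F_{j+1}^i).
\]
This measures what node $j$ knows beyond the joint view of its successor and Eve. By the chain rule,
\begin{align*}
\Phi_i&=H(U_jY_j^{i-1}\mid F_{j+1}^i)+H(Y_{ji}\mid U_jY_j^{i-1}F_{j+1}^i)\\
&\le\Phi_{i-1}-s_{j+1}h_{j+1,i}+p_js_jh_{ji}.
\end{align*}
For the first term we used \eqref{eq:either} on channel $j+1$ with $A=(U_j,Y_j^{i-1})$, which together with $S^{i-1}$ determines $X_{j+1,i}$ by \eqref{eq:enc}. For the second we used \eqref{eq:alone}, since $F_{j+1}^i$ contains $E^i$. Summing over $i$ gives
\[
0\le\Phi_n\le H(U_j)-nt_{j+1}+np_jt_j,
\]
which is \eqref{eq:C} for channel $j+1$.
\end{IEEEproof}

\section*{Appendix B\\ The outer bounds}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:outer}]
Pass to a subsequence of code lengths along which every $t_j$ converges. The limits satisfy \eqref{eq:A}--\eqref{eq:C} exactly. Put
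\[
k_j=p_j(t_j-m),\qquad d_j=p_jt_j-m.
\]
Then \eqref{eq:secN} holds with equality, and \eqref{eq:A} gives $k_j\ge d_j\ge0$. Subtracting $m$ from \eqref{eq:B} and \eqref{eq:C} and multiplying by $p_j$ gives
\[
k_j\le c_j\delta_{jE}(1-m/c_j),\qquad k_j\le p_j(d_{j-1}+D_{j-1}),
\]
which is \eqref{eq:key}. For $j\notin\cN_E$ we have $\delta_{jE}=p_j=1$ and $k_j=d_j$, so these two inequalities are \eqref{eq:fwd}.
\end{IEEEproof}

\begin{IEEEproof}[Converse in Theorems~\ref{thm:one} and~\ref{thm:all}]
For $V=N$ the converse is Theorem~\ref{thm:outer} itself. For $V=1$, let $k^{(j)},d^{(j)}$ be the solution that Theorem~\ref{thm:outer} provides for $\cN_E=\{j\}$. Define
\[
k_j=k_j^{(j)},\qquad d_j=\min\{c_j-m,\ d_{j-1}+D_{j-1}\},\qquad d_0=0.
\]
The first inequality of \eqref{eq:key} gives $m\le c_j$ for every $j$, so the $d_j$ are nonnegative, and they satisfy \eqref{eq:fwd}. The sequence $d^{(j)}$ satisfies \eqref{eq:fwd} on channels $1,\dots,j-1$, so induction along these channels gives $d^{(j)}_{j-1}\le d_{j-1}$. Hence $k_j$ satisfies \eqref{eq:key} with $r_j=d_{j-1}+D_{j-1}$. Finally, \eqref{eq:sec1} follows from \eqref{eq:secN} for $k^{(j)},d^{(j)}$, since $d_j^{(j)}\ge0$.
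\end{IEEEproof}

\end{document}
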